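\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\alg}{\mathsf{A}}
\newcommand{\mlg}{\mathsf{M}}
\newcommand{\blg}{\mathsf{B}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\linf}{\ell^\infty(\Gamma)}

\begin{document}

\title{Stationary states, injectivity and nuclearity for non-unimodular discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

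\begin{abstract}
By a theorem of Ruan, a unimodular discrete quantum group with injective von Neumann algebra is amenable. We prove that the assumption of unimodularity can be replaced by a uniqueness condition on stationary states of the adjoint action, a condition which is vacuous in the unimodular case. The proof rests on an explicit inequality valid for every discrete quantum group with injective von Neumann algebra. It follows that Powers averaging which preserves the Haar state excludes injectivity, nuclearity and the weak expectation property. We also obtain a conditional converse to the theorem of Skalski and Zacharias on nuclearity of crossed products. Whether nuclearity alone implies amenability is not settled here.
\end{abstract}

\maketitle

A discrete group is amenable exactly when its reduced $C^*$-algebra is nuclear, and exactly when its von Neumann algebra is injective. For a discrete quantum group $\Gamma$ one direction is well understood. Amenability implies nuclearity (\cite{BMT2}, \cite{Tom1}), and A.\,Skalski and J.\,Zacharias showed by means of explicit factorisations that crossed products by an amenable $\Gamma$ inherit nuclearity and several weaker approximation properties \cite{SZ}. The converse was proved by Z.-J.\,Ruan for unimodular $\Gamma$ \cite{Ruan}. For nuclearity it is also known when the reduced $C^*$-algebra has a tracial state or a state invariant under the adjoint action (\cite{NV}, \cite{AS}). In these results the invariant mean comes from composing an expectation with an invariant state. Non-unimodular quantum groups need not have such a state, and the general question is recorded as open in \cite{NV}.

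We do not answer that question in full. We prove instead a version of Ruan's theorem in which no invariant state is assumed and nothing is required of the fusion rules. The Haar state is always \emph{stationary} for the adjoint action. To each representation $u$ of the compact dual we attach an explicit element $b_u$ of the reduced $C^*$-algebra, which is a scalar if $\Gamma$ is unimodular. Our main result, Theorem \ref{main}, shows that \emph{if the von Neumann algebra of $\Gamma$ is injective and all stationary states agree on the elements $b_u$, then $\Gamma$ is unimodular and amenable}. In particular a nontrivial discrete quantum group with the Powers averaging property $\mathrm{PAP}_h$ of B.\,Anderson-Sackaney and R.\,Vergnioux \cite{ASV} never has an injective von Neumann algebra. For the standard examples, such as the free unitary quantum groups, non-injectivity was already known by arguments specific to them. What is new is the general implication, together with the inequality behind it (Theorem \ref{factor}).

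The method is to compose M.\,Izumi's Poisson integral \cite{Izumi} with an expectation onto the von Neumann algebra. Composing the Poisson integral with a map going in the opposite direction is an idea of \cite{INT} and \cite{Tom2}, where it serves to identify Poisson boundaries of quantum groups already known to be amenable. Using unique stationarity to control equivariant maps is standard in boundary theory; for operator algebraic versions see \cite{HK} and \cite{KKM}.

Section 1 fixes the notation and lists the results we quote. Section 2 introduces stationary states and the elements $b_u$. The factorisation and the resulting inequality are in Section 3, and the main theorems in Section 4. Section 5 deals with crossed products and says what remains open.

\section*{General notations}

The symbol $\ot$ denotes the algebraic or the minimal tensor product, according to the context, and `ucp' stands for `unital completely positive'. We use the Schwarz inequality $\Psi(a)\Psi(a)^*\le\Psi(aa^*)$ for a ucp map $\Psi$. We also use the fact that a ucp map is a bimodule map over any $C^*$-subalgebra on which it is the identity. For these facts, and for nuclearity, injectivity and the weak expectation property (WEP), see \cite{BO}.

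\section{Discrete quantum groups -- basic notations and definitions}

Our reference for this section is \cite{NT}. Throughout, $\Gamma$ is a discrete quantum group and $\GG$ is its compact dual, with Hopf $^*$-algebra $(\Pol(\GG),\Delta)$, counit $\epsilon$ and Haar state $h$. Let $\Lambda:\Pol(\GG)\to\Hil$ be the GNS map of $h$. We write $\alg=C_r(\GG)\subset B(\Hil)$ for the reduced $C^*$-algebra and $\mlg=\alg''$.

\subsection*{Representations}

By a representation we mean a finite-dimensional unitary representation $u=(u_{ij})\in B(H_u)\ot\Pol(\GG)$. It comes with a positive invertible operator $\rho_u$ on $H_u$, and we put $d_u=\Tr\rho_u=\Tr\rho_u^{-1}$. Matrix coefficients are always taken in an orthonormal basis $(e_i)$ with $\rho_ue_i=\rho_ie_i$. The tensor product has coefficients $(u\ot v)_{(ik),(jl)}=u_{ij}v_{kl}$, and $\rho_{u\ot v}=\rho_u\ot\rho_v$.

Coefficients of inequivalent irreducible representations are orthogonal, and for irreducible $u$
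\begin{equation}\label{orth}
h(u_{ij}^*u_{kl})=\delta_{ik}\delta_{jl}\,\rho_i^{-1}/d_u .
\end{equation}
For arbitrary $u$ the modular property of $h$ reads
\begin{equation}\label{kms}
h(u_{ij}^*a)=\rho_i^{-1}\rho_j^{-1}\,h(au_{ij}^*),\qquad a\in\mlg .
\end{equation}
The conjugate representation is $\bar u_{ij}=\rho_i^{1/2}\rho_j^{-1/2}u_{ij}^*$, and the eigenvalues of $\rho_{\bar u}$ are the numbers $\rho_i^{-1}$. Unitarity of $u$ and $\bar u$ gives
\begin{equation}\label{unit}
\sum_j u_{kj}u_{lj}^*=\delta_{kl}1,\qquad \sum_k\rho_k\,u_{ki}u_{kj}^*=\delta_{ij}\rho_i1 .
\end{equation}
The quantum group $\Gamma$ is \emph{unimodular} if $\rho_u=1$ for all $u$, equivalently if $h$ is a trace.

\subsection*{The discrete dual}

Let $\Irr$ be a set of representatives of the irreducible representations and put $\linf=\prod_{v\in\Irr}B(H_v)$. An element $x\in\linf$ determines operators $x_u\in B(H_u)$ for all representations $u$, compatibly with intertwiners. The components of the coproduct of $\Gamma$ are the maps
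\[
\hat\Delta_u:\linf\to B(H_u)\ot\linf,\qquad \hat\Delta_u(x)=(x_{u\ot v})_{v\in\Irr}.
\]
By \eqref{orth} the formula
\begin{equation}\label{pi}
\pi(x)\Lambda(u_{ij})=\sum_k(x_u)_{kj}\,\Lambda(u_{ik})
\end{equation}
defines a unital $^*$-representation of $\linf$ on $\Hil$. The formula holds for reducible $u$ as well.

We call $\Gamma$ \emph{amenable} if there is a state $m$ on $\linf$ with $(\id\ot m)\hat\Delta_u(x)=m(x)1$ for all $u$ and $x$. The following facts will be used.
\begin{enumerate}
\item[(F1)] $\Gamma$ is amenable if and only if $\epsilon$ is bounded on $\alg$ \cite{Tom1}, if and only if $\alg$ has a character \cite{BMT1}. In that case $\alg$ is nuclear \cite{BMT2}.
\item[(F2)] Call a coefficient $u_{ij}$ \emph{off-diagonal} if $\rho_i\ne\rho_j$. The quotient of $\Pol(\GG)$ by the ideal generated by all off-diagonal coefficients is the Hopf $^*$-algebra of a compact quantum group $\KK$ whose Haar state $h_\KK$ is a trace \cite{Sol}. We write $q$ for the quotient map and put $\tau=h_\KK\circ q$.
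\item[(F3)] (Fell absorption.) If $\beta$ is a state on $\Pol(\GG)$ and $\omega$ is a state on $\alg$, then $(\beta\ot\omega)\circ\Delta$ extends to a state on $\alg$.
\end{enumerate}

A \emph{weak expectation} is a ucp map $E:B(\Hil)\to\mlg$ which is the identity on $\alg$. One exists if $\mlg$ is injective or if $\alg$ has the WEP, in particular if $\alg$ is nuclear.

\section{The adjoint action and stationary states}

For a representation $u$ and $a\in B(\Hil)$ put $\Ad_u(a)=u^*(1\ot a)u$, so that
\[
\Ad_u(a)_{ij}=\sum_k u_{ki}^*\,a\,u_{kj}.
\]
A normal state $f=(f_v)_{v\in\Irr}$ on $\linf$ defines a ucp map on $\mlg$ by the norm convergent series
\[
\Phi_f(a)=\sum_{v\in\Irr}(f_v\ot\id)\Ad_v(a).
\]
This map leaves $\alg$ invariant. Let $\mathcal P_h$ be the set of all $f$ with $h\circ\Phi_f=h$.

\begin{deft}\label{stat}
A state $\phi$ on $\alg$ is \emph{stationary} if $\phi\circ\Phi_f=\phi$ for all $f\in\mathcal P_h$. It is \emph{invariant} if $(\id\ot\phi)\Ad_u(a)=\phi(a)1$ for all $u$ and all $a\in\alg$.
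\end{deft}

The Haar state and all invariant states are stationary. To see how $h$ moves under the adjoint action, put
\[
r_{ij}=r^u_{ij}=\sum_k\rho_k^{-1}u_{ki}u_{kj}^* .
\]
Then $r_{ij}^*=r_{ji}$, and \eqref{kms} gives
\begin{equation}\label{RN}
h(\Ad_u(a)_{ij})=\rho_i^{-1}h(a\,r_{ji}),\qquad a\in\mlg .
\end{equation}
Thus the $r_{ij}$ play the role of Radon--Nikodym derivatives. By \eqref{unit} we have $\sum_ir_{ii}=d_u1$, so $\mathcal P_h$ contains all the quantum traces $\Tr(\rho_v\,\cdot)/d_v$. If $\Gamma$ is unimodular then $r_{ij}=\delta_{ij}1$ and $h$ is invariant.

\begin{deft}
For a representation $u$ put
\[
b_u=\sum_{i,j}\rho_i\rho_j^{-1}\Ad_u(r_{ij})_{ij},\qquad
g_u=\sum_j\rho_j^{-2}r_{jj},\qquad n_u=\Tr\rho_u^{-3}.
\]
\end{deft}

These do not depend on the choice of the eigenbasis. It is convenient to express them through the representation $w=u\ot\bar u$. Let $\xi=\sum_k\rho_k^{-3/2}e_k\ot e_k\in H_w$, a vector with real coordinates and $\|\xi\|^2=n_u$. Put
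\begin{equation}\label{row}
y_{ij}=\sum_p\xi_p\,w_{p,(ij)}=\rho_j^{-1/2}r_{ij}.
\end{equation}
Since $w$ is unitary,
\begin{equation}\label{rowsum}
\sum_{i,j}y_{ij}y_{ij}^*=n_u1,\qquad\text{and also}\qquad g_u=\sum_{p,p'}\xi_p\xi_{p'}w_{pp'} .
\end{equation}

\begin{lem}\label{elements}
For every representation $u$ we have $h(b_u)=n_u$, $q(b_u)=d_u1$ and
\begin{equation}\label{square}
n_u1-g_u=\frac12\sum_{k,j}\rho_k\,(\rho_k^{-2}-\rho_j^{-2})^2\,u_{kj}u_{kj}^* .
\end{equation}
If $\Gamma$ is unimodular then $b_u=n_u1$.
\end{lem}

\begin{proof}
By \eqref{RN} and \eqref{rowsum},
\[
h(b_u)=\sum_{i,j}\rho_j^{-1}h(r_{ij}r_{ji})=\sum_{i,j}h(y_{ij}y_{ij}^*)=n_u .
\]
Since $q(u_{ki})=0$ unless $\rho_k=\rho_i$, the second identity in \eqref{unit} gives
\begin{equation}\label{qunit}
q\Big(\sum_ku_{ki}u_{kj}^*\Big)=\delta_{ij}1,\qquad q(r_{ij})=\delta_{ij}\rho_i^{-1}1 .
\end{equation}
Hence $q(b_u)=\sum_i\rho_i^{-1}1=d_u1$.

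Expanding the square on the right of \eqref{square} produces three sums. By \eqref{unit},
\[
\sum_{k,j}\rho_k^{-3}u_{kj}u_{kj}^*=n_u1=\sum_{k,j}\rho_k\rho_j^{-4}u_{kj}u_{kj}^* ,
\]
while $\sum_{k,j}\rho_k^{-1}\rho_j^{-2}u_{kj}u_{kj}^*=g_u$. This proves \eqref{square}. The last statement follows from $r_{ij}=\delta_{ij}1$.
\end{proof}

\begin{lem}\label{trace}
Suppose that a state $\omega$ on $\alg$ satisfies $\omega(g_u)\ge n_u$ for all representations $u$. Then $\tau$ extends to an invariant tracial state on $\alg$.
\end{lem}

\begin{proof}
Let $(\sigma,\Omega)$ be the GNS representation of $\omega$. By \eqref{square}, $\sigma(u_{kj}^*)\Omega=0$ for every off-diagonal coefficient of every $u$. Applying this to $\bar u$ gives $\sigma(u_{kj})\Omega=0$ as well.

Let $u_{kj}$ be off-diagonal and let $v_{ab}$ be any coefficient. If $v_{ab}$ is off-diagonal, then $\sigma(v_{ab})\Omega=0$. If it is not, then $u_{kj}v_{ab}$ is an off-diagonal coefficient of $u\ot v$. In both cases $\sigma(u_{kj})\sigma(v_{ab})\Omega=0$, so $\sigma(u_{kj})=0$.

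Thus $\omega=\omega'\circ q$ on $\Pol(\GG)$ for a unital functional $\omega'$. Invariance of $h_\KK$ gives $(\tau\ot\omega)\circ\Delta=\tau$, so $\tau$ is bounded on $\alg$ by (F3). It is a trace by (F2). Finally \eqref{qunit} gives
\[
\tau(\Ad_u(a)_{ij})=\tau\Big(a\sum_ku_{kj}u_{ki}^*\Big)=\delta_{ij}\tau(a),\qquad a\in\Pol(\GG). \qedhere
\]
\end{proof}

\section{Factorising an equivariant map through $\linf$}

The \emph{Poisson integral} of \cite{Izumi} is the ucp map
\[
\Theta:\alg\to\linf,\qquad \Theta(a)_v=(\id\ot h)\Ad_v(a).
\]
The defining formula is compatible with intertwiners, so it holds for reducible $v$ too.

\begin{lem}\label{equiv}
Let $E$ be a weak expectation. For every representation $u$, $x\in\linf$ and $a\in\alg$,
\begin{align}
\Ad_u(E\pi(x))&=(\id\ot E\pi)\hat\Delta_u(x),\label{eqE}\\
\hat\Delta_u(\Theta(a))&=(\id\ot\Theta)\Ad_u(a).\label{eqT}
\end{align}
\end{lem}

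\begin{proof}
We have $u(e_b\ot\Lambda(v_{ij}))=\sum_ce_c\ot\Lambda((u\ot v)_{(ci),(bj)})$. By \eqref{pi}, applied to $u\ot v$,
\[
(1\ot\pi(x))\,u\,(e_b\ot\Lambda(v_{ij}))
=u\Big(\sum_{b',j'}(x_{u\ot v})_{(b'j'),(bj)}\;e_{b'}\ot\Lambda(v_{ij'})\Big).
\]
This says that $\Ad_u(\pi(x))=(\id\ot\pi)\hat\Delta_u(x)$. As $E$ is an $\alg$-bimodule map, \eqref{eqE} follows.

For \eqref{eqT}, observe that
\[
(\Theta(a)_{u\ot v})_{(ii'),(jj')}=\sum_{k,k'}h(v_{k'i'}^*u_{ki}^*\,a\,u_{kj}v_{k'j'})
=\big(\Theta(\Ad_u(a)_{ij})_v\big)_{i'j'}. \qedhere
\]
\end{proof}

For $v\in\Irr$ define a state on $\alg$ by
\[
\omega_v(a)=\Tr(\rho_v^{-1}\Theta(a)_v)/d_v .
\]
Note the weight $\rho_v^{-1}$: with $\rho_v$ in its place we would get $h$. The next lemma is a form of the computation of the Berezin transform in \cite{INT}.

\begin{lem}\label{berezin}
For every $v\in\Irr$, every representation $w$ and all indices $p,p'$,
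\[
\sum_s\Theta(w_{ps})_v\,\Theta(w_{p's})_v^*=\omega_v(w_{pp'})\,1 .
\]
\end{lem}

\begin{proof}
Let $V^1,\dots,V^m:H_v\to H_w\ot H_v$ be isometric intertwiners whose ranges are mutually orthogonal and span the $v$-isotypic component of $w\ot v$. Modulo coefficients of irreducible representations inequivalent to $v$,
\[
w_{ps}v_{kj}=\sum_{t=1}^m\sum_{a,b}V^t_{(pk),a}\,v_{ab}\,\overline{V^t_{(sj),b}} .
\]
Write $\rho_k$ for the eigenvalues of $\rho_v$ and put $c_t(p)=d_v^{-1}\sum_k\rho_k^{-1}V^t_{(pk),k}$. By \eqref{orth},
\begin{equation}\label{fourier}
(\Theta(w_{ps})_v)_{ij}=\sum_kh(v_{ki}^*w_{ps}v_{kj})=\sum_tc_t(p)\,\overline{V^t_{(sj),i}} .
\end{equation}
Since $(V^t)^*V^{t'}=\delta_{tt'}1$, the $(i,i')$ entry of the left hand side in the lemma equals
\[
\sum_{t,t'}c_t(p)\overline{c_{t'}(p')}\sum_{s,j}\overline{V^t_{(sj),i}}\,V^{t'}_{(sj),i'}
=\delta_{ii'}\sum_tc_t(p)\overline{c_t(p')} .
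\]
On the other hand, \eqref{fourier} with $s=p'$ and $j=i$ gives
\[
\omega_v(w_{pp'})=d_v^{-1}\sum_i\rho_i^{-1}\sum_tc_t(p)\overline{V^t_{(p'i),i}}=\sum_tc_t(p)\overline{c_t(p')}. \qedhere
\]
\end{proof}

The following theorem is the heart of the paper. It holds for an arbitrary discrete quantum group.

\begin{tw}\label{factor}
Suppose that a weak expectation exists. Then there are a stationary state $\phi$ and a state $\omega$ on $\alg$ such that
\begin{equation}\label{ineq}
|\phi(b_u)|^2\le n_u\,\omega(g_u)
\end{equation}
for every representation $u$.
\end{tw}

\begin{proof}
Let $E$ be a weak expectation and consider the ucp map
\[
T=E\circ\pi\circ\Theta:\alg\to\mlg .
\]
By Lemma \ref{equiv},
\begin{equation}\label{Tequiv}
\Ad_u(T(a))=(\id\ot T)\Ad_u(a),\qquad a\in\alg ,
\end{equation}
so $T\circ\Phi_f=\Phi_f\circ T$ on $\alg$ for every $f$. Hence $\phi=h\circ T$ is stationary.

Let $\eta=h\circ E\circ\pi$, a state on $\linf$. Evaluating $\eta$ on central elements, we obtain a state on $\alg$:
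\[
\omega(a)=\eta\big((\omega_v(a)1)_{v\in\Irr}\big).
\]

Fix $u$ and let $y_{ij}$ be as in \eqref{row}. We use \eqref{Tequiv}, and then \eqref{RN} for the element $T(r_{ij})\in\mlg$:
\[
\phi(b_u)=\sum_{i,j}\rho_i\rho_j^{-1}h\big(\Ad_u(T(r_{ij}))_{ij}\big)
=\sum_{i,j}\rho_j^{-1}h(T(r_{ij})r_{ji})
=\sum_{i,j}h(T(y_{ij})y_{ij}^*).
\]
The Cauchy--Schwarz inequality and \eqref{rowsum}, followed by the Schwarz inequality for $E\circ\pi$, give
\[
|\phi(b_u)|^2\le n_u\sum_{i,j}h\big(T(y_{ij})T(y_{ij})^*\big)
\le n_u\,\eta\Big(\sum_{i,j}\Theta(y_{ij})\Theta(y_{ij})^*\Big).
\]
Now apply Lemma \ref{berezin} to $w=u\ot\bar u$. Together with \eqref{row} and \eqref{rowsum} it shows that for each $v\in\Irr$
\[
\sum_{i,j}\Theta(y_{ij})_v\Theta(y_{ij})_v^*=\sum_{p,p'}\xi_p\xi_{p'}\,\omega_v(w_{pp'})1=\omega_v(g_u)1 .
\]
Applying $\eta$ yields \eqref{ineq}.
\end{proof}

\begin{rem}
The theorem gives a test for non-injectivity that involves a single representation. If for some $u$ every stationary state satisfies $|\phi(b_u)|^2>n_u\|g_u\|$, then $\mlg$ is not injective and $\alg$ does not have the WEP. By \eqref{square} we always have $\|g_u\|\le n_u=h(b_u)$. So whenever this last inequality is strict, it suffices that stationary states be close enough to $h$ on the one element $b_u$.
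\end{rem}

\section{Main theorems}

\begin{deft}
We say that $\Gamma$ has \emph{property} (U) if $|\phi(b_u)|\ge h(b_u)$ for every stationary state $\phi$ on $\alg$ and every representation $u$.
\end{deft}

Property (U) holds if all stationary states agree on the elements $b_u$. In particular it holds if $h$ is the only state fixed by $\Phi_f$ for a single convex combination $f$ of quantum traces. By Lemma \ref{elements} every unimodular $\Gamma$ has property (U), so the next result contains Ruan's theorem.

\begin{tw}\label{main}
For a discrete quantum group $\Gamma$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ is unimodular and amenable;
\item[(ii)] $\alg$ is nuclear and $\Gamma$ has property \textup{(U)};
\item[(iii)] $\alg$ has the WEP and $\Gamma$ has property \textup{(U)};
\item[(iv)] $\mlg$ is injective and $\Gamma$ has property \textup{(U)}.
\end{enumerate}
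\end{tw}

\begin{proof}
By (F1) and Lemma \ref{elements}, (i) implies (ii), and (ii) implies both (iii) and (iv).

Assume (iii) or (iv), and let $E$ be a weak expectation. Take $\phi$ and $\omega$ from Theorem \ref{factor}. Property (U) and the equality $h(b_u)=n_u$ give
\[
n_u^2\le|\phi(b_u)|^2\le n_u\,\omega(g_u)
\]
for all $u$. By Lemma \ref{trace}, $\tau$ is an invariant, and hence stationary, state on $\alg$.

We apply property (U) once more, now to $\tau$. As $\tau(b_u)=d_u$ by Lemma \ref{elements}, we get $d_u\ge n_u$ for all $u$. For $u=v\oplus\bar v$ this reads
\[
\Tr(\rho_v+\rho_v^{-1})\ge\Tr(\rho_v^3+\rho_v^{-3}).
\]
Since $t^3+t^{-3}>t+t^{-1}$ for all positive $t\ne1$, it follows that $\rho_v=1$. Thus $\Gamma$ is unimodular.

Now $r_{ij}=\delta_{ij}1$. By \eqref{eqE} and \eqref{RN}, the state $m=h\circ E\circ\pi$ satisfies
\[
(\id\ot m)\hat\Delta_u(x)=(\id\ot h)\Ad_u(E\pi(x))=m(x)1,\qquad x\in\linf .
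\]
So $\Gamma$ is amenable.
\end{proof}

Following \cite{ASV}, we say that $\Gamma$ has the Powers averaging property $\mathrm{PAP}_h$ if for each $a\in\alg$ the norm closure of $\{\Phi_f(a):f\in\mathcal P_h\}$ contains a scalar. The choice between the left and the right adjoint action is immaterial, because the unitary antipode exchanges them and preserves $h$. The property abstracts the averaging arguments by which simplicity was proved for free quantum groups in \cite{Ban} and \cite{VV}.

\begin{cor}\label{powers}
Suppose that $\Gamma$ contains a nontrivial discrete quantum subgroup with $\mathrm{PAP}_h$. Then $\mlg$ is not injective and $\alg$ does not have the WEP. In particular $\alg$ is not nuclear.
\end{cor}

\begin{proof}
There are conditional expectations from $\alg$ and $\mlg$ onto the corresponding algebras of a discrete quantum subgroup. Injectivity and the WEP pass to ranges of conditional expectations, so we may assume that $\Gamma$ itself is nontrivial and has $\mathrm{PAP}_h$.

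Let $\phi$ be stationary and let $a\in\alg$. Both $\phi$ and $h$ are constant on the closure of $\{\Phi_f(a):f\in\mathcal P_h\}$, and this set contains a scalar. Therefore $\phi(a)=h(a)$. Thus $h$ is the only stationary state, and (U) holds.

If $\mlg$ were injective or $\alg$ had the WEP, then $\Gamma$ would be amenable by Theorem \ref{main}. The counit would then be an invariant state on $\alg$, hence equal to $h$. This forces $\Gamma$ to be trivial, a contradiction.
\end{proof}

\section{Nuclearity of crossed products}

Non-unimodular amenable quantum groups fail property (U), by Theorem \ref{main}. Since nuclearity passes to quotients, we can weaken the hypothesis so as to include them.

\begin{deft}
We call $\Gamma$ \emph{admissible} if $\GG$ has a closed quantum subgroup $\LL$ with the following two properties: the restriction map $\Pol(\GG)\to\Pol(\LL)$ extends to a $^*$-homomorphism $C_r(\GG)\to C_r(\LL)$, and the dual of $\LL$ has property (U).
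\end{deft}

Taking $\LL=\GG$ shows that unimodular quantum groups and those with $\mathrm{PAP}_h$ are admissible. Amenable quantum groups are admissible with $\LL$ trivial. Taking $\LL=\KK$ covers the case where $\tau$ is bounded on $\alg$.

Actions and reduced crossed products are understood as in \cite{SZ}. If $\alpha$ is an action of $\Gamma$ on a unital $C^*$-algebra $\blg$, then $\Gamma\ltimes_\alpha\blg$ is the closed linear span of $\alpha(\blg)(\alg\ot1)$. A state $\beta$ on $\blg$ is invariant if $(\id\ot\beta)\alpha(b)=\beta(b)1$ for all $b\in\blg$. We use the following part of the main theorem of \cite{SZ}: if $\Gamma$ is amenable, then $\Gamma\ltimes_\alpha\blg$ is nuclear if and only if $\blg$ is nuclear.

\begin{tw}\label{crossed}
Let $\Gamma$ be an admissible discrete quantum group, and let $\alpha$ be an action of $\Gamma$ on a unital $C^*$-algebra $\blg$ with an invariant state. Then $\Gamma\ltimes_\alpha\blg$ is nuclear if and only if $\Gamma$ is amenable and $\blg$ is nuclear. In particular an admissible $\Gamma$ is amenable if and only if $\alg$ is nuclear.
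\end{tw}

\begin{proof}
By the theorem just quoted, it suffices to show that nuclearity of $\Gamma\ltimes_\alpha\blg$ implies amenability of $\Gamma$. Let $\beta$ be an invariant state. Then
\[
(\id\ot\beta)(\alpha(b)(a\ot1))=\beta(b)a,\qquad a\in\alg,\ b\in\blg .
\]
So $\id\ot\beta$ is a conditional expectation from the crossed product onto $\alg$, and $\alg$ is nuclear.

Let $\LL$ be as in the definition of admissibility. The quotient $C_r(\LL)$ of $\alg$ is nuclear, so the dual of $\LL$ is amenable by Theorem \ref{main}. By (F1) the algebra $C_r(\LL)$ has a character. Hence so does $\alg$, and $\Gamma$ is amenable. The last statement is the case $\blg=\mathbb C$.
\end{proof}

\begin{rem}
We do not know whether every discrete quantum group is admissible. A positive answer would show that nuclearity implies amenability in general. Nor do we know whether simplicity of $\alg$ implies property (U). If it does, then Theorem \ref{main} shows that the reduced $C^*$-algebra of a nontrivial discrete quantum group is never both simple and nuclear.
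\end{rem}

\end{document}
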